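# Global noise as a minimum-power control of chemical turbulence

Claude

*Autonomous unpublished manuscript*

Weak random modulation of the CO pressure is known to suppress turbulence in CO oxidation on Pt(110) without being tuned to the reaction. We ask whether any other untuned signal can do better. For oscillatory media near the onset of turbulence, we derive the noise threshold for stable uniform oscillations. We then prove a lower bound on the power of every weak global signal, random or deterministic, that stabilizes them throughout a band of natural frequencies. Band noise attains the bound asymptotically when the phase response is sinusoidal, and comes within an explicit factor of it otherwise. The proof rests on a sum rule for forced oscillators with an arbitrary phase response.

## 1 Introduction

Diffusion can destabilize the uniform oscillations of a chemical reaction. This Benjamin–Feir instability leads to chemical turbulence [1], which has been observed in CO oxidation on Pt(110) [2]. In that system the gas phase acts on the whole surface at once, and turbulence has been controlled through it by delayed feedback [3] and by periodic forcing [4,5].

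Bodega, Alonso and Rotermund [6] found, in experiments and simulations, that global noise also works. The experimental amplitude, 0.1–0.2% of the CO pressure, was comparable to that of resonant forcing, although no knowledge of the natural frequency was used. They gave no theory of the threshold, and left open whether noise is the most economical signal of this kind.

Common noise is known to synchronize limit-cycle oscillators. The weak-noise synchronization rate was obtained in [7,8], and a rigorous counterpart for random circle maps in [9]. Sakaguchi [10] balanced this effect against the Benjamin–Feir growth rate in a modified Kuramoto–Sivashinsky equation with white noise. Minimum-power entrainment, also of uncertain oscillators, has been studied for periodic waveforms [11–13]. Each of these works fixes a class of signals in advance. A constraint on all signals is provided by the trace formula of the Zakharov–Shabat problem [14] and by its discrete relative, the Herman–Avila–Bochi formula [15]. Both rely on an underlying linear problem, so they apply only to phase equations with a single harmonic.

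We proceed in three steps. First, we obtain the noise threshold for the full reaction-diffusion system. Second, we prove a sum rule for an arbitrary phase response. Third, we use it to bound the power of all competing signals, which gives our main result. All results are analytical.

## 2 Forcing protocol

The CO pressure is modulated as

$$p_{CO}(t)=p^0_{CO}\,[1+\xi(t)]. \tag{1}$$

Brackets $\langle\cdot\rangle$ denote the time average over $[0,T]$. A *signal* is a piecewise continuous function that vanishes for $t<0$ and satisfies $|\xi|\le\delta$ and $\langle\xi\rangle\to0$ as $T\to\infty$. The last condition excludes a mere shift of the operating point. The *power* is $P=\limsup\langle\xi^2\rangle$. No periodicity or stationarity is assumed.

A *noise* is a signal $\xi=\sqrt P\,\eta$, where $\eta$ is a bounded stationary process with zero mean and unit variance. We assume finite memory $\ell$: the values up to time $t-\ell$ are independent of those from time $t$ on. The correlation function is $\Gamma(s)$ and the spectrum is $S(\Omega)=\int\Gamma(s)e^{i\Omega s}ds$, so that $\int S\,d\Omega=2\pi$.

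We also treat the *clocked noise* generated in [6], which is redrawn independently at intervals $\Delta t$. Its time-averaged spectrum is $S(\Omega)=4\sin^2(\Omega\Delta t/2)/(\Omega^2\Delta t)$.

## 3 Reaction model

The Krischer–Eiswirth–Ertl (KEE) model [16] for the CO coverage $u$, the oxygen coverage $v$ and the unreconstructed surface fraction $w$ is

$$\begin{aligned}
\partial_tu&=D\nabla^2u+k_1s_{CO}p_{CO}(1-u^3)-k_2u-k_3uv,\\
\partial_tv&=k_4p_{O_2}[s_{1\times1}w+s_{1\times2}(1-w)](1-u-v)^2-k_3uv,\\
\partial_tw&=k_5\big[(1+e^{(u_0-u)/\delta u})^{-1}-w\big].
\end{aligned}$$

With Eq. (1) it has the form

$$\partial_tX=F(X)+\xi(t)G(X)+\mathsf D\nabla^2X. \tag{2}$$

We work with any system (2) in which $\mathsf D$ is fixed and $F,G$ are smooth in $X$ and in two parameters $(\omega,\nu)$ near $(\omega_0,0)$. We assume an ordinary Benjamin–Feir onset:

- **(H1)** The unforced kinetics have a linearly stable limit cycle of angular frequency $\omega$.
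- **(H2)** For perturbations of squared wavenumber $q$, the Floquet exponent that vanishes at $q=0$ is $\nu q-\kappa q^2+O(q^3)$, with $\kappa>0$.
- **(H3)** At $(\omega_0,0)$, for each $q_0>0$, the modes $q\ge q_0$ decay exponentially with constants independent of $q$.

For small $\nu>0$ the largest growth rate is, to leading order,

$$\gamma=\nu^2/4\kappa .$$

The phase response to $\xi$ is $Z(\phi)=\sum_nZ_ne^{in\phi}$, assumed nonconstant. For a function $g$ of the phase, $\bar g$ is its mean, $g^\circ=g-\bar g$, and $Ig^\circ$ is the antiderivative of $g^\circ$ with zero mean.

Diffusion-induced turbulence in the KEE model is known from simulations [17], and for that model (H1)–(H3) are assumptions on the operating point. They can be checked exactly for the complex Ginzburg–Landau equation

$$\partial_t\Psi=(1+i\omega+ic_2)\Psi-(1+ic_2)|\Psi|^2\Psi+(1+ic_1)\nabla^2\Psi+\xi(t). \tag{3}$$

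Its exponents solve $\Lambda^2+2(1+q)\Lambda+2(1+c_1c_2)q+(1+c_1^2)q^2=0$. Hence the hypotheses hold, with $\nu=-(1+c_1c_2)$ and $\kappa=(1+c_1^2)/2$ at onset. The phase response is $Z=-\sin\phi-c_2\cos\phi$.

We follow the uniform solution of Eq. (2) that starts on the cycle at phase zero, the phase origin being arbitrary. Let $\Phi_q(t,s)$ propagate its linear perturbations, and let $\Lambda(q)=\limsup T^{-1}\ln\|\Phi_q(T,0)\|$. The effects of interest are quadratic in $\xi$, so we need a reduction with controlled remainders. Throughout, $\delta$ is small.

**Phase equation.** Near the cycle, use the asymptotic phase $\phi$ and transverse coordinates $y$:

$$\dot\phi=\omega+\xi Z(\phi,y),\qquad \dot y=M(\phi,y)y+\xi G_\perp(\phi,y).$$

A periodic linear change of $y$ makes $M_0=M(\phi,0)$ satisfy $z\cdot M_0z\le-2\mu|z|^2$ with $\mu>0$. Put

$$b(t)=|\xi(t)|+\int_0^te^{-\mu(t-s)}|\xi(s)|\,ds ,$$

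so that $b\le C\delta$ and $\langle b^2\rangle\le C\langle\xi^2\rangle$.

The flow carries the cycle into a graph $y=h(\phi,t)$, where

$$h_t+(\omega+\xi Z)h_\phi=Mh+\xi G_\perp,\qquad h(\phi,0)=0.$$

Order the derivatives $\partial_\phi^i\partial_\omega^jh$ by $i+j$ and then by $j$. Along trajectories, each is damped at a rate $2\mu-O(\delta)$ and driven by terms bounded by $|\xi|$ and the preceding derivatives. By induction, all derivatives up to any fixed order are $O(b)$. In particular the graph never folds. The uniform solution therefore obeys exactly

$$\dot\phi=V(\phi,t;\omega)=\omega+\xi Z(\phi,h)=\omega+\xi Z(\phi)+O(b^2), \tag{4}$$

and the remainder bound also holds for derivatives in $\phi$ and $\omega$. We call $\lambda_T=-\langle V_\phi\rangle$, evaluated along the trajectory, the *synchronization rate*.

**Long waves.** There is a smooth function $Y(\phi)$ such that, for small $q$ and every signal,

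$$\ln\|\Phi_q(t,s)\|=\int_s^t\big[V_\phi+\nu q-\kappa q^2+q\,\xi Y(\phi)+O(qb^2+q^3)\big]dt'+O(1). \tag{5}$$

To see this, write a perturbation of $(\phi,y)$ as $p\,(1,h_\phi+\zeta)$. Let $D_{ij}(\phi)$ be the blocks of $\mathsf D$ in these coordinates on the cycle. For $|\zeta|\le1$,

$$\dot\zeta=M_0\zeta-qD_{21}+O\big((b+q)|\zeta|+qb\big).$$

Thus $|\zeta|\le1$ is preserved, and $\zeta=q\zeta_0(\phi)+O(e^{-\mu(t-s)}+qb+q^2)$, where $\zeta_0$ is the periodic solution of $\omega\zeta_0'=M_0\zeta_0-D_{21}$. Such perturbations span the tangent space, so they determine $\|\Phi_q\|$ up to a constant factor. Their growth rate is

$$\dot p/p=V_\phi-qD_{11}-q^2D_{12}\zeta_0+q\xi Z_y\zeta_0+q\,c(\phi)\cdot x+O(e^{-\mu(t-s)}+qb^2+q^3),$$

with $x=(h,h_\phi)$ and a smooth coefficient $c$. Here we used $2q^2b\le qb^2+q^3$.

Two identities remove the oscillating terms. First, for smooth $g(\phi)$,

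$$g=\bar g+\frac{d}{dt}\frac{Ig^\circ}{\omega}-\frac{\xi Zg^\circ}{\omega}+O(b^2).$$

Second, $\dot x=\mathcal M(\phi)x+\xi\,\mathcal G(\phi)+O(b^2)$, where $\mathcal M$ is block triangular with diagonal blocks $M_0$. The periodic solution of $\omega e'+\mathcal M^Te=-c$ then gives

$$c\cdot x=-\frac d{dt}(e\cdot x)+\xi\,e\cdot\mathcal G+O(b^2).$$

Collecting the terms proportional to $q\xi$ gives Eq. (5). The constants $\nu$ and $\kappa$ are identified by setting $\xi=0$.

**Short waves.** Fix $q_0$. By (H3), there is a time over which all unforced propagators with $q\ge q_0$ at $(\omega_0,0)$ have norm below $1/4$. Over any window of that length, the coefficients of the forced problem differ from unforced ones by $O(\delta+|\omega-\omega_0|+\nu)$. Duhamel's formula keeps the norm below $1/2$. These modes therefore still decay, uniformly in $q$.

## 4 Uniform oscillations stabilized by noise

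**Result 1.** *Fix the process $\eta$ and put*

$$P_c=\frac{\gamma}{\sum_{n\ge1}n^2|Z_n|^2S(n\omega)}, \tag{6}$$

*assuming that the denominator is positive. Fix $\varepsilon\in(0,1)$ and let $\nu>0$ be small enough. Then, almost surely:*

- *For $P=(1-\varepsilon)P_c$, some mode has $\Lambda(q)>0$.*
- *For $P=(1+\varepsilon)P_c$, all modes decay exponentially. So do sufficiently small $H^2$ perturbations in the nonlinear system, on the plane or on any periodic rectangle.*

*The same holds for clocked noise when $\omega\Delta t/2\pi$ is irrational.*

The denominator is the known weak-noise synchronization rate per unit power [7,8], and the balance is that of [10]. We give a proof for the full system.

Let $\hat\phi=\phi(t-2\ell)+2\omega\ell$. For smooth $g$, Eq. (4) gives

$$\xi(t)g(\phi(t))=\xi(t)\,g\big(\phi(t-\ell)+\omega\ell\big)+\xi(t)\int_0^\ell\xi(t-s)\,g'(\hat\phi)Z(\hat\phi-\omega s)\,ds+O(P^{3/2}).$$

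Conditioned on the signal up to time $t-2\ell$, this has mean

$$P\int_0^\ell\Gamma(s)\,g'(\hat\phi)Z(\hat\phi-\omega s)\,ds+O(P^{3/2}).$$

The deviations from the conditional mean are bounded and uncorrelated at lags above $2\ell$. Their integral up to time $t$ is therefore $o(t)$ almost surely. Since $\hat\phi$ advances at the rate $\omega+O(\sqrt P)$, time averages of functions of $\hat\phi$ equal phase means up to $O(\sqrt P)$.

Taking $g=Y$ gives $\langle\xi Y\rangle=O(P)$. Taking $g=-Z'$ gives, for large $T$,

$$\lambda_T=P\sum_{n\ge1}n^2|Z_n|^2S(n\omega)+O(P^{3/2}), \tag{7}$$

provided the remaining quadratic term $\xi\,\partial_\phi(Z_yh)$ of $V_\phi$ does not contribute. To check this, write $h=\int_0^tk(\phi,s)\xi(t-s)ds+O(P)$ in $C^1$, with an exponentially decaying kernel $k$. The conditional mean of that term is $P\int_0^\ell\Gamma(s)\,\partial_\phi(Z_yk)(\hat\phi,s)\,ds+O(P^{3/2})$. The leading part is a phase derivative and has zero phase mean.

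For clocked noise, the conditional means also depend periodically on $t$. The pair $(\omega t\bmod2\pi,\ t\bmod\Delta t)$ is equidistributed, so Eq. (7) holds with error $o(P)$.

Now $P=O(\nu^2)$. For small fixed $q_0$, the maximum of $(\nu+O(P))q-\kappa q^2+O(q^3)$ over $[0,q_0]$ is $\gamma(1+O(\nu))$. Equations (5) and (7), together with the short-wave bound, prove the linear statements.

Above threshold the same estimates give $\|\Phi_q(t,s)\|\le Ce^{-c(t-s)+ct/4}$ for all $q$, with $c>0$ and a finite random $C$. Since $H^2$ is an algebra in two dimensions, the norm $n(t)$ of a small perturbation obeys

$$n(t)\le Ce^{-3ct/4}\Big[n(0)+\int_0^te^{cs}n(s)^2ds\Big].$$

For small $n(0)$, a continuity argument yields $n(t)\le2Cn(0)e^{-3ct/4}$. ∎

## 5 Synchronization limited by a sum rule

According to Eq. (7), weak noise has a fixed total amount of synchronization to distribute over frequencies. That formula fails for signals that lock the phase, whose rate can be of order $\sqrt P$. Nevertheless, the frequency integral remains constrained.

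**Result 2.** *Consider $\dot\theta=\omega+\xi(t)Z(\theta)$ for $\omega\in\mathbb R$, with a common initial phase. Let $\xi,\dot\xi,\ddot\xi$ be bounded, of any size, and let $\langle\xi^2\rangle\to P$. Let $\lambda(\omega)$ be the limit of $\lambda_T(\omega)$, or any weak limit point. Put $A=P\int_0^{2\pi}Z'^2d\theta$ and $B=P\int_0^{2\pi}(Z^\circ)^2d\theta$. Then $\lambda\ge0$ and*

$$\Big|\int_{\mathbb R}\lambda\,d\omega-\frac A2\Big|\le\frac12\sqrt{A(A-B)}. \tag{8}$$

For $Z=\sin\theta$ we have $A=B$, and we recover the classical trace formula $\int\lambda\,d\omega=\pi P/2$. It agrees with Eq. (7). It also agrees with the locking rate $\sqrt{P-\omega^2}$ produced by a constant $\xi$ on $|\omega|<\sqrt P$.

The proof counts how often oscillators of different frequencies overtake each other, in the spirit of interaction estimates for conservation laws [18]. For later use we consider the more general family

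$$\dot\theta=V=\omega+f(\theta,t)+R(\theta,t;\omega),\qquad|R_\omega|\le\tfrac12, \tag{9}$$

where $f$, $R$ and their derivatives in $\theta,\omega$ are bounded. Put $\sigma=\partial\theta(t,\omega)/\partial\omega$, so that $\dot\sigma=V_\omega+V_\theta\sigma$.

We may assume that initially $\sigma$ lies between two positive constants. If it starts at zero or near zero, this holds after one time unit, and discarding that unit changes averages by $O(1/T)$. Along trajectories define $\lambda_T=-\langle V_\theta\rangle$ and $r_T=\langle V^\circ\rangle$. In this section $o(1)$ refers to $T\to\infty$.

**Positivity.** The equation for $\sigma$ keeps it above a positive constant. On a bounded frequency interval, $\int\sigma(T)\,d\omega$ is a difference of two phases and hence is $O(T)$. Jensen's inequality gives $\int|\ln\sigma(T)|\,d\omega=O(\ln T)$. Averaging $\dot\sigma/\sigma$ therefore shows that

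$$\lambda_T=\langle V_\omega/\sigma\rangle+o(1)\quad\text{in }L^1_{\rm loc}(d\omega). \tag{10}$$

In particular $\lambda_T$ is asymptotically nonnegative.

**Counting crossings.** For a real, compactly supported weight $m\in H^1$, define the weighted density of phases

$$N_m(\theta,t)=\sum_{\omega:\ \theta(t,\omega)\equiv\theta\ ({\rm mod}\ 2\pi)}\frac{m(\omega)}{\sigma(t,\omega)}.$$

Thus $\int gN_m\,d\theta=\int m\,g(\theta(t,\omega))\,d\omega$ and $\bar N_m=\int m\,d\omega/2\pi$. We write $(g_1,g_2)=\langle\int g_1g_2\,d\theta\rangle$ and $\|g\|^2=(g,g)$.

Let $V[\omega,\omega']$ be the divided difference of $V$ in $\omega$ at fixed $(\theta,t)$. Consider

$$J=\Big\langle\int d\theta\sum_{\omega,\omega'}\frac{m(\omega)m(\omega')\,V[\omega,\omega']}{\sigma(t,\omega)\,\sigma(t,\omega')}\Big\rangle ,$$

where the sum runs over all ordered pairs located at $\theta$. By Eq. (10), the terms $\omega=\omega'$ contribute $\int m^2\lambda_T\,d\omega+o(1)$.

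In the other terms, $\Delta=\theta(t,\omega)-\theta(t,\omega')$ equals $2\pi j$ with $j\ne0$. Writing $m'=m(\omega')$ and $\delta_D$ for the Dirac function, they contribute

$$\frac1T\iint d\omega\,d\omega'\,mm'\sum_{j\ne0}\int_0^T V[\omega,\omega']\,\delta_D(\Delta-2\pi j)\,dt.$$

At a crossing both oscillators are at the same point of the circle, so $\dot\Delta=(\omega-\omega')V[\omega,\omega']$. All crossings of a pair are therefore transversal and have the same direction. Each contributes exactly $1/|\omega-\omega'|$.

The number of crossings is

$$\frac{|\Delta(T)|-|\Delta(0)|}{2\pi}+O\big(\min\{1,|\Delta(T)|+|\Delta(0)|\}\big).$$

At fixed $d=|\omega-\omega'|$ we have $\int|\Delta(T)|\,d\omega=O(Td)$. The error thus contributes $T^{-1}\int O(\min\{1,Td\})\,d^{-1}\,\mathrm dd=O(\ln T/T)$. Since $\theta(T)-\theta(0)=T(\langle\bar V\rangle+r_T)$, the off-diagonal terms equal

$$\frac1{2\pi}\iint mm'\Big(\langle\bar V[\omega,\omega']\rangle+\frac{r_T(\omega)-r_T(\omega')}{\omega-\omega'}\Big)d\omega\,d\omega'+o(1).$$

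The part containing $r_T$ is $\int m\,\mathcal Hm\,r_T\,d\omega$, where $\mathcal Hm(\omega)=\pi^{-1}\,\mathrm{p.v.}\!\int m(\omega')(\omega-\omega')^{-1}d\omega'$ is the Hilbert transform.

We now evaluate $J$ in a second way. On the support of $mm'$, expand $R[\omega,\omega']=\sum_{j,l\ge0}R_{jl}(\theta,t)e_j(\omega)e_l(\omega')$ in a real trigonometric basis, after a smooth cutoff on a larger interval. Then

$$J=\|N_m\|^2+\sum_{j,l}(R_{jl},N_{me_j}N_{me_l}).$$

Replacing every density by its mean reproduces exactly the term containing $\bar V$ above. Cancelling it leaves the identity

$$\|N_m^\circ\|^2+E_m=\int\big(m^2\lambda_T+m\,\mathcal Hm\,r_T\big)d\omega+o(1), \tag{11}$$

$$E_m=\sum_{j,l}\big(R_{jl},\,N_{me_j}N_{me_l}-\bar N_{me_j}\bar N_{me_l}\big).$$

The error is uniform for weights with a common support and a common bound.

**Proof of Result 2.** Here $R=0$ and $f=\xi Z$, so $E_m=0$. If $\bar g=0$, differentiating $Ig$ along a trajectory gives

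$$\langle g\rangle=-\omega^{-1}\langle fg+I\partial_tg\rangle+o(1). \tag{12}$$

Apply this twice, starting from $g=f_\theta$ and from $g=f^\circ$. Since $\overline{ff_\theta}=0$ and $\langle\overline{ff^\circ}\rangle\to B/2\pi$, we find for $|\omega|\ge1$

$$\lambda_T=O(\omega^{-2})+o(1),\qquad r_T=-\frac B{2\pi\omega}+O(\omega^{-2})+o(1). \tag{13}$$

Choose $m(\omega)=m_1(\omega/\rho)$, where $m_1$ is smooth and even, takes values in $[0,1]$, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Then $|\mathcal Hm|\le C|\omega|/\rho$. The standard identity $2\mathcal H(m\mathcal Hm)=(\mathcal Hm)^2-m^2$, evaluated at zero, gives $\int m\,\mathcal Hm\,\omega^{-1}d\omega=\pi/2$.

With $\Sigma=\int m\lambda_T\,d\omega$, Eq. (11) becomes

$$\|N_m^\circ\|^2=\Sigma-B/4+O(\ln\rho/\rho)+o(1).$$

By the definition of $N_m$, we also have $\Sigma=-(f_\theta,N_m^\circ)$. Apply the Cauchy–Schwarz inequality, and let $T\to\infty$ and then $\rho\to\infty$. This gives $\Sigma^2\le A(\Sigma-B/4)$ for $\Sigma=\int\lambda\,d\omega$, which is Eq. (8). ∎

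## 6 Power minimized by noise

Suppose that the natural frequency is known only to lie in the band $|\omega-\omega_0|\le W/2$. A signal *stabilizes the band* if, for almost every such $\omega$, it gives $\Lambda(q)\le0$ for all $q$. From now on $Z_n$ and $\kappa$ are evaluated at $(\omega_0,0)$. Define

$$K_-=\max_{n\ge1}n|Z_n|^2,\qquad K(\tau)=\max_{n\ge1}\Big[(1+\tau)n^2+\frac{n^2-1}{4\tau}\Big]|Z_n|^2,\qquad K_+=\inf_{\tau>0}K(\tau).$$

**Result 3.** *Assume (H1)–(H3) and fix $\varepsilon>0$. For every sufficiently small $W$ there are $\delta,\nu_0,c>0$ such that the following hold for $0<\nu<\nu_0$.*

*(a) Every signal with $|\xi|\le\delta$ that stabilizes the band has*

$$P\ge(1-\varepsilon)\frac{\gamma W}{\pi K_+}.$$

*(b) There is a noise with $|\xi|\le\delta$ that almost surely stabilizes the band and has*

$$P\le(1+\varepsilon)\frac{\gamma W}{\pi K_-}.$$

*(c) A sinusoidal signal of any frequency that stabilizes the band has $P\ge c\nu$, whereas the power in (b) is $O(\nu^2)$.*

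For a sinusoidal phase response $K_+=K_-=|Z_1|^2$, so the two bounds coincide. For Eq. (3), the least power over all weak signals is therefore asymptotically

$$P_{\min}\simeq\frac{2\,(1+c_1c_2)^2\,W}{\pi(1+c_1^2)(1+c_2^2)}. \tag{14}$$

More generally, suppose $|Z_1|>n|Z_n|$ for all $n\ge2$. Taking the least $\tau$ for which $n=1$ attains the maximum in $K(\tau)$ gives

$$\frac{K_+}{K_-}\le\frac12+\frac12\max_{n\ge2}\sqrt{\frac{|Z_1|^2-|Z_n|^2}{|Z_1|^2-n^2|Z_n|^2}}. \tag{15}$$

The gap is quadratic in the higher harmonics. If the only one is a second harmonic of relative size 20%, the gap is about 3.5% in power.

**Proof of (a).** We omit terms that vanish as $T\to\infty$. Constants depend on $W$ or $\rho$ only when so marked.

*Step 1: removal of nonresonant forcing.* Let $\chi$ be smooth and even, with values in $[0,1]$, equal to 1 on $[-3/2,3/2]$ and zero outside $[-2,2]$. Put $\chi_n(\Omega)=\chi\big(\Omega/(W\max\{1,|n|\})\big)$. Define $\xi_n$ and $U_n$ by passing $\xi(t)e^{in\omega_0t}$ through the filters

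$$\chi_n(\Omega)\qquad\text{and}\qquad\frac{1-\chi_n(\Omega)}{i[\Omega+n(\omega-\omega_0)]},$$

respectively. For $|\omega-\omega_0|\le W$, the kernels and their $\omega$-derivatives decay rapidly and have $L^1$ norms at most $C_W$. By Plancherel's theorem, a filter multiplies the root mean square by at most the supremum of its symbol.

By construction, $\dot U_n+in(\omega-\omega_0)U_n=\xi e^{in\omega_0t}-\xi_n$. Set $\psi=\phi-\omega_0t$ and $\theta=\psi-\sum_nZ_nU_ne^{in\psi}$. For small $\delta$ this change of variable is close to the identity and alters $\lambda_T$ by $O(1/T)$. Equation (4) becomes

$$\dot\theta=\omega-\omega_0+\sum_nZ_n\xi_ne^{in\theta}+\text{remainder}.$$

The remainder consists of $\xi\,[Z(\cdot\,;\omega,\nu)-Z(\cdot\,;\omega_0,0)]$ and of terms quadratic in $b$, $\xi_n$ and $U_n$.

Measure time in units of $1/W$ and rename $(\omega-\omega_0)/W$ as $\omega$. Multiply the remainder and the initial phase by a smooth cutoff that equals 1 on $|\omega|\le1/2$ and vanishes for $|\omega|\ge1$. We obtain a family (9) that coincides with the true dynamics on the band, with $f=W^{-1}\sum Z_n\xi_ne^{in\theta}$.

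Let $a=\sqrt P/W$, and let $[g]$ denote the root mean square in time of the $C^8$ norm of $g$ in $(\theta,\omega)$. Then

$$[f]+[\partial_tf]\le Ca,\qquad[R]\le\varepsilon_1a,\qquad\sup_t\big(\|f\|_{C^8}+\|R\|_{C^8}\big)\le\varepsilon_1, \tag{16}$$

where $\varepsilon_1=C(W+\nu)+C_W\delta$.

Now put $A=\|f_\theta\|^2$ and $B=\|f^\circ\|^2$, that is,

$$A=\frac{4\pi}{W^2}\sum_{n\ge1}n^2|Z_n|^2\langle|\xi_n|^2\rangle,\qquad B=\frac{4\pi}{W^2}\sum_{n\ge1}|Z_n|^2\langle|\xi_n|^2\rangle .$$

For $1\le|n|\le\omega_0/5W$, the filters select disjoint parts of the spectrum of $\xi$. Hence $2\sum\langle|\xi_n|^2\rangle\le P$, where the sum runs over the positive $n$ in this range. The remaining $Z_n$ decay rapidly. For fixed $\tau$ it follows that

$$\frac12\Big[(1+\tau)A+\frac{A-B}{4\tau}\Big]\le\pi a^2\,[K(\tau)+O(W)]. \tag{17}$$

*Step 2: the phases are nearly uniformly distributed.* Fix a bounded interval $L$. Let $Q$ be the supremum of $\|N_m^\circ\|$ over weights supported in $L$ with $\|m\|_{H^1}\le1$. It is finite for each $T$.

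If $\bar g=0$, expand $g(\theta,t;\omega)=\sum g_j(\theta,t)e_j(\omega)$ on $L$. Then $\int m\langle g\rangle d\omega=\sum_j(g_j,N^\circ_{me_j})$. Since $\|me_j\|_{H^1}\le C_L(1+j)\|m\|_{H^1}$, the decay of the Fourier coefficients gives

$$\Big|\int m\langle g\rangle\,d\omega\Big|\le C_LQ\,\|m\|_{H^1}[g]. \tag{18}$$

In $E_m$, the coefficients $R_{jl}$ decay at least as $(1+j)^{-3}(1+l)^{-3}$, and every term contains one or two factors $N^\circ$. By Eq. (16),

$$|E_m|\le C_L\varepsilon_1(aQ+Q^2)\|m\|_{H^1}^2. \tag{19}$$

The space $H^1$ is an algebra and $\mathcal H$ is bounded on it. We can therefore apply Eq. (18) to the right side of Eq. (11), with weights $m^2$ and $m\mathcal Hm$ and with $g=-V_\theta$ and $g=V^\circ$. This gives $Q^2\le C_LaQ+C_L\varepsilon_1Q^2$. For small $\varepsilon_1$, we conclude that

$$Q\le C_La. \tag{20}$$

*Step 3: large detuning.* For $|\omega|\ge3$ we have $R=0$. The $n$th harmonic of $f^\circ$ contains only frequencies $|\Omega|\le2|n|$. Dividing by $i(\Omega+n\omega)$ therefore gives a bounded solution of $(\partial_t+\omega\partial_\theta)U=f^\circ$. The function $U_\theta-f^\circ/\omega$ and its $\theta$-derivative have root mean square $O(a/\omega^2)$.

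Differentiating $U$ and $U_\theta$ along trajectories yields $r_T=-\langle fU_\theta\rangle$ and $\lambda_T=\langle fU_{\theta\theta}\rangle$. Applying Eq. (12) to $(ff^\circ)^\circ$ and to $ff_\theta$, we get

$$\lambda_T=O(a^2/\omega^2),\qquad r_T=-\frac B{2\pi\omega}+O(a^2/\omega^2). \tag{21}$$

*Step 4: the sum rule with remainders.* Take $m=m_1(\omega/\rho)$ with $\rho\ge4$, and let $\Sigma=\int m\lambda_T\,d\omega$. By Eq. (21), $\int m^2\lambda_T\,d\omega=\Sigma+O(a^2/\rho)$.

Split $\int m\,\mathcal Hm\,r_T\,d\omega$ with a smooth cutoff equal to 1 on $[-3,3]$ and supported in $[-4,4]$. The inner weight has $H^1$ norm $O(1/\rho)$, so Eqs. (18) and (20) on this fixed interval bound the inner part by $O(a^2/\rho)$. By Eq. (21), the outer part is $-B/4+O(a^2\ln\rho/\rho)$.

On $L=[-2\rho,2\rho]$, Eqs. (18)–(20) bound both $E_m$ and $\int m\langle R_\theta\rangle d\omega$ by $C_\rho\varepsilon_1a^2$. With $\varepsilon_2=\ln\rho/\rho+C_\rho\varepsilon_1$, we obtain

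$$\|N_m^\circ\|^2=\Sigma-B/4+O(\varepsilon_2a^2),\qquad(f_\theta,N_m^\circ)=-\Sigma+O(\varepsilon_2a^2).$$

Expanding $\|N_m^\circ+(\tfrac12+\tau)f_\theta\|^2\ge0$ gives

$$2\tau\Sigma\le(\tfrac12+\tau)^2A-B/4+O(\varepsilon_2a^2).$$

Thus $\Sigma$ is at most the left side of Eq. (17) plus $O(\varepsilon_2a^2/\tau)$.

Given $\varepsilon'>0$, choose in this order: $\tau$ with $K(\tau)$ close to $K_+$, then $\rho$ large, then $W$ small, and finally $\delta$ and $\nu$ small. Return to the original units. Let $m_0$ be a smooth weight supported in the band, with $0\le m_0\le1$ and $\int m_0\,d\omega\ge(1-\varepsilon')W$. Since $m_0\le m$, the positivity in Eq. (10) gives

$$\int m_0\lambda_T\,d\omega\le(1+\varepsilon')\pi K_+P. \tag{22}$$

*Step 5: comparison with the instability.* Take $q=\nu/2\kappa$ in Eq. (5), divide by $T$ and integrate against $m_0$. The growth rates are bounded above, so Fatou's lemma makes the upper limit of the result nonpositive for a stabilizing signal.

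In the term $q\langle\xi Y\rangle$, the mean $\bar Y$ drops out because $\langle\xi\rangle\to0$. In the rest, replacing $\psi$ by $\theta$ costs at most $C_WqP$. Equations (18) and (20) then bound its integral by $C_WqP$ as well. Therefore

$$\gamma\,[1-O(W+\nu)]\,(1-\varepsilon')W\le(1+\varepsilon')\pi K_+P+C_W\nu P.$$

Taking $\varepsilon'$, $W$ and $\nu$ small proves (a). ∎

**Proof of (b).** Let $n$ attain the maximum in $K_-$. Start from a noise whose spectrum is positive near $n\omega_0$, for example the hyperbolic tangent of a Brownian increment over a short moving window.

Choose a smooth filter whose normalized output spectrum approximates the flat value $\pi/nW$ on $\big||\Omega|-n\omega_0\big|\le nW/2$. Truncating its kernel at a large finite duration preserves this approximation. The output is bounded, has finite memory, and satisfies $S(n\omega)\ge(1-\varepsilon')\pi/nW$ throughout the band.

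The denominator of Eq. (6) is then at least $(1-\varepsilon'-O(W+\nu))\pi K_-/W$. The estimates of Section 4 are uniform over the band, so Result 1 and Fubini's theorem prove (b). The amplitude is $O(\nu)$ and hence below $\delta$. ∎

**Proof of (c).** We may suppose $P\le\nu$. Let $\Omega$ be the forcing frequency. The frequencies satisfying $|n\omega-\Omega|<W/10n^2$ for some $n\ge1$ have total measure below $W/4$. Choose $\omega_1$ outside this set, in the middle half of the band.

For $\omega=\omega_1+O(\sqrt P)$ we have $\dot\phi=\omega_1+O(\sqrt P)$. Integrating each term $e^{i(n\phi\pm\Omega t)}$ by parts gives $|\langle\xi Y\rangle|\le C_WP$, uniformly in $\Omega$.

The graph $h$ converges to a time-periodic one, on which the stroboscopic map is a circle diffeomorphism. Its rotation frequency is continuous in $\omega$ and equals $\omega+O(\sqrt P)$. It is therefore an irrational multiple of $\Omega$ at some $\omega_2=\omega_1+O(\sqrt P)$.

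At $\omega_2$, unique ergodicity makes $\lambda_T$ converge uniformly in the initial phase. The limit is zero, because a circle diffeomorphism can neither contract nor expand everywhere. By continuity at a fixed large time, $\limsup|\lambda_T|$ is arbitrarily small on a sufficiently short interval around $\omega_2$.

On that interval, Eq. (5) gives

$$\Lambda(q)\ge-\limsup|\lambda_T|+(\nu-C_WP)q-Cq^2.$$

If $P<\nu/2C_W$, choose first $q$ and then the interval small enough. The right side is then positive, so the band is not stabilized. ∎

## 7 Discussion

The observation in [6] was that untuned noise performs about as well as periodic forcing. Near the onset of turbulence, Result 3 replaces this with a comparison against all weak global signals, including chirps, frequency combs and chaotic waveforms. The least power is proportional to the growth rate of the instability times the frequency uncertainty. For a sinusoidal phase response, no signal improves on band noise at leading order. A single sinusoid needs an amplitude at least of order $\sqrt\nu$, while noise needs only order $\nu$.

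These statements concern $\gamma\ll W$. If the frequency is known to within about $\gamma$, resonant locking is cheaper. The sum rule explains why: locking concentrates the available synchronization in a narrow interval of frequencies.

The results also improve the protocol. For a sinusoidal response, clocked noise works best when $\tan x=2x$ with $x=\omega_0\Delta t/2$. This means $\Delta t\approx0.37$ natural periods and $S(\omega_0)\approx1.45/\omega_0$. Band noise has $S\approx\pi/W$, so it needs less power by a factor of about $2.2\,\omega_0/W$. For a frequency known to ±5%, the leading-order formulas give a factor of about 22.

The analysis has limits. It treats the stability of uniform oscillations near onset, and does not show that fully developed defect turbulence is attracted to them. Applying it at a particular operating point of Pt(110) requires checking (H1)–(H3) and determining $Z$ and $\gamma$, which we have not done. Large pulses, feedback, surface heterogeneity and the bistable regime are not covered. For a nonsinusoidal response, the exact optimal constant between $K_-$ and $K_+$ remains open.

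In conclusion, when the natural frequency is uncertain, suitably filtered global noise stabilizes a medium near the onset of turbulence with the least possible power, up to the explicit factor $K_+/K_-$. This factor equals one for the complex Ginzburg–Landau equation.
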